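\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}

\def\bP{{\mathbb P}}
\def\bA{{\mathbb A}}
\def\cX{{\mathcal X}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\Mor{\mathrm{Mor}}
\def\Sec{\mathrm{Sec}}
\def\Spec{\mathrm{Spec}\,}
\def\trdeg{\mathrm{trdeg}}

\title{Sections of del Pezzo fibrations\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the non-free components of the space of sections of a del Pezzo fibration in characteristic $p$ come from lines and conics on the generic fiber, once the class is sufficiently positive. This is the freeness statement of Geometric Manin's Conjecture. We allow every prime $p$, every base curve and every degree, except for certain explicit surfaces of degree $1$ in characteristic $2$, and we do not assume Frobenius splitting. We also give a linear lower bound for the codimension of the remaining non-free sections.
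\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a smooth projective curve over an algebraically closed field $k$ of characteristic $p>0$, and set $K=k(B)$. A \emph{del Pezzo fibration} is a morphism $\pi:\cX\to B$ from a smooth projective threefold whose generic fiber $S$ is a smooth del Pezzo surface. Let $\Sec(\cX/B)$ be its space of sections. The height $h(\sigma)$ of a section is the degree of its normal bundle $N_\sigma$. A component of height $h$ has dimension at least the expected value $h+2-2g(B)$. A section is \emph{relatively free} if every quotient bundle of $N_\sigma$ has slope at least $2g(B)$.

Geometric Manin's Conjecture predicts that a component of sufficiently positive class contains a relatively free section unless the Fujita invariant singles it out as exceptional. The proofs in characteristic $0$ begin with generic smoothness, which fails in characteristic $p$. Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT} studied the constant fibrations $S\times\bP^1\to\bP^1$. They found covering families of non-free curves, and they asked whether the Fujita invariant still governs the moduli spaces when such families exist. We take up this question for arbitrary del Pezzo fibrations.

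\subsection{Summary of main results}

A \emph{line} or \emph{conic} on $S$ is a geometrically rational curve of anticanonical degree $1$ or $2$. A smooth conic is a fiber of a conic bundle. Singular conics exist only when $K_S^2\le 2$, and they form finitely many families of dimension one. For each of the finitely many conic bundles on $S$, fix a divisor $F_i$ on $\cX$ restricting to the class of a fiber. Define the \emph{depth} of a section by
\[
\delta(\sigma)=\min\{h(\sigma),\,F_1\cdot\sigma,\,F_2\cdot\sigma,\dots\}.
\]
We exclude the following surfaces:
\begin{itemize}
\item[$(\dagger)$] $K_S^2=1$, and sixteen $(-1)$-curves of $S_{\overline K}$ pass through one point.
\end{itemize}
By \cite{vLW} this can only happen when $p=2$.

\begin{theo}\label{theo:main}
Let $\pi:\cX\to B$ be a del Pezzo fibration whose generic fiber is not as in $(\dagger)$. There is a constant $\delta_0$ such that each component $M$ of $\Sec(\cX/B)$ of depth at least $\delta_0$ has one of the following properties.
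\begin{enumerate}
\item The general member of $M$ is relatively free. In particular $\Sec(\cX/B)$ is generically smooth of the expected dimension along $M$.
\item $M$ sweeps out a surface whose generic fiber is a line or a singular conic.
\item $M$ is dominant, and its general member lifts to the universal curve over a family of singular conics on $S$.
\end{enumerate}
\end{theo}

For example, on any cubic surface fibration in any characteristic, a component of large depth either lies in a line or is generically free. We deduce Theorem~\ref{theo:main} from a statement about families which need not be components.

\begin{theo}\label{theo:quant}
Let $\pi$ be as in Theorem~\ref{theo:main}. There are constants $\epsilon,C>0$ with the following property. Let $M\subset\Sec(\cX/B)$ be a subvariety of sections of height $h$, and suppose that $\dim M\ge h-c$ with $c\ge0$. Then either a general $\sigma\in M$ lies on a line or a singular conic whose normalization is $\bP^1_K$, or every line bundle quotient of $N_\sigma$ has degree at least
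\[
\epsilon\,\delta(\sigma)-C(c+1).
\]
\end{theo}

Thus, away from the lines and singular conics, the codimension of the non-free locus is bounded below by a linear function of the depth.

\subsection{Geometric Manin's Conjecture}

Lehmann and Tanimoto formulate the conjecture in characteristic $p$ in \cite{LT26}, and it is updated in \cite[Section 3]{Tan26}. Their \emph{exceptional maps} are certain non-birational maps $Y\to S$ that are generically finite onto their images. These include the non-dominant maps with Fujita invariant $a(Y,-K_S)\ge1$, and the dominant maps with $a(Y,-K_S)=1$ and $\kappa(K_Y-K_S)>0$. A component which does not come from an exceptional map is a \emph{Manin component}. Their Conjecture 4.13 predicts that Manin components of sufficiently positive class are generically relatively free, provided that the generic fiber is globally $F$-regular.

\begin{coro}\label{coro:gmc}
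Let $\pi$ be as in Theorem~\ref{theo:main}. Every Manin component of depth at least $\delta_0$ generically parametrizes relatively free sections. In particular \cite[Conjecture 4.13]{LT26}, in the form \cite[Conjecture 3.22]{Tan26}, holds for $\pi$, whether or not $S$ is globally $F$-regular.
\end{coro}

We do not address the other half of the conjecture, which counts the Manin components. We also do not know whether $(\dagger)$ is a true exception. Example~\ref{exam:basepoint} shows where our proof stops.

\subsection{Our methods}

A large family of sections either lies in lines or conics, or passes through nearly $h/2$ general points. In the second case we let the points collide in one fiber, and the section degenerates to a long chain of general rational curves of bounded degree (Section~\ref{sect:sections}). If these curves were free, semicontinuity would finish the proof. In small characteristic all curves in such a family may be cuspidal and non-free.

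The main new result is Theorem~\ref{theo:star}: when enough of these curves are glued at one point, \emph{every} component of their deformation space generically parametrizes immersions. The reason is that the smoothing parameters can be chosen freely. Each curve is then perturbed by the others through a jet which is general to high order, and a local dimension count shows that such a perturbation removes its cusps. The argument needs the curves to have different tangent directions. If they do not, we lift them to a cover of $S$ on which they do. The same local count shows that this cover is crepant, and we prove that $S$ has no such cover.

\subsection{Previous works}

In characteristic $0$, sections of del Pezzo fibrations were classified in \cite{LT24,LT22}, and non-free sections of all Fano fibrations in \cite{LRT}. In characteristic $p$, \cite{BLRT} proves freeness for rational curves on a constant surface. That result excludes three types of surfaces of degree $2$ or $3$, and all surfaces of degree $1$ when $p\le7$. The closest work is Tanimoto's \cite{Tan26}. It studies non-free sections of del Pezzo fibrations with a suitable Gorenstein terminal model, when $p\ge11$ exceeds a constant depending on the degree.

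Counting general points and sliding components along each other are techniques of \cite{Testa,LT22}. Passing to an inseparable cover along a foliation follows \cite{Shen}. Our spaces of discs are in the spirit of the finite-dimensional models of arc spaces in \cite{GK}. A different way of breaking off large rational curves, in characteristic $0$, appears in \cite{JLR}.

\medskip
\noindent{\bf Notation:} Components are irreducible and reduced. We take points in a large algebraically closed field $\Omega\supset k$, which we enlarge as needed. An $\Omega$-point of a variety is \emph{generic} if it lies over the generic point, and \emph{independent} means algebraically independent. We often omit pullbacks of divisors.

\section{Preliminaries}\label{sect:prelim}

In this section and the next, $S$ is a smooth del Pezzo surface over the algebraically closed field $k$. Degrees are measured by $L=-K_S$.

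\begin{theo}[{\cite[Theorems 1.9 and 1.12]{BLRT}}]\label{theo:blrt}
Every dominant component of $\Mor(\bP^1,S)$ of degree $d>0$ has dimension $d+2$. If $Y\to S$ is a dominant generically finite morphism from a smooth projective surface, then $K_Y+L$ is pseudo-effective.
\end{theo}

So $S$ has finitely many lines. Degree $n$ covers of moving curves of degree $e$ depend on at most $e+2n$ parameters. Hence the general member of a dominant component is either birational onto its image or a cover of a conic.

\subsection{Crepant covers}

\begin{lemm}\label{lemm:crepant}
Let $\phi:Y\to S$ be a dominant generically finite morphism from a smooth projective surface. If $(K_Y+L)\cdot\gamma\le0$ for a big and nef class $\gamma$, then $\phi$ is birational.
\end{lemm}

\begin{proof}
We may contract the $(-1)$-curves on which $L$ has degree zero and push $\gamma$ forward. The pseudo-effective divisor $K_Y+L$ then becomes nef, so $K_Y+L\equiv0$. If $\phi$ is separable, its ramification divisor vanishes. Then $\phi$ is an isomorphism because $S$ is simply connected.

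Suppose that $\phi$ is inseparable. Choose a very free rational curve in the open subset of $S$ over which $\phi$ is finite, and lift a finite cover of it to $c:C\to Y$. After composing with a power of Frobenius we have $H^1(C,c^*\phi^*T_S(-2P))=0$ for a point $P\in C$. So $\Mor(C,S)$ is smooth at $\phi c$ of dimension $L\cdot c+2-2g(C)$, and the derivative at $P$ of a general deformation is a general tangent vector of $S$. A component of $\Mor(C,Y)$ through $c$ has at least the same dimension, and it is quasi-finite over $\Mor(C,S)$ near $c$. Thus the general deformation of $\phi c$ lifts to $Y$. This is impossible, as $d\phi$ is not dominant.
\end{proof}

\subsection{Base points}

A \emph{base point} of a family of curves is a point which lies on all its members.

\begin{prop}\label{prop:base}
If a dominant component of $\Mor(\bP^1,S)$ has a base point, then $S$ is as in $(\dagger)$.
\end{prop}

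\begin{proof}
Choose such a component of least degree $d$, with base point $y$. Its general member is birational onto its image. If $d\ge4$, then by \cite[Lemma 5.1]{BLRT} it degenerates to a union of two general members of dominant families of lower degree. So $d$ is $2$ or $3$.

We use complete one-parameter families $\mathcal C\to T$ of stable maps whose singular fibers have two components. Let $N>0$ be the degree of $\mathcal C\to S$. For a singular fiber over $b$, let $E_b$ be one component and $k_b$ the thickness of the node. A divisor $\Delta$ of degree zero on the fibers is numerically vertical, and $E_b^2=-1/k_b$ on $\mathcal C$. Therefore
\begin{equation}\label{eq:square}
\Delta^2=-\sum_b k_b(\Delta\cdot E_b)^2 .
\end{equation}

\textbf{Case 1:} $d=3$. Take the curves through a general point $x$. After a base change there are disjoint sections $\Gamma_x,\Gamma_y$ contracted to $x,y$. A singular fiber consists of a line $E_b$ and a general conic $C_b$ through $x$, and $C_b$ avoids $y$ by minimality. Let $D$ be a divisor on $S$ of degree $n$ on the fibers. Applying \eqref{eq:square} to $D-n\Gamma_x$, $D-n\Gamma_y$ and $\Gamma_x-\Gamma_y$ gives an identity of quadratic forms on $\mathrm{Pic}(S)$:
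\[
N D^2=\sum_b k_b(D\cdot E_b)(D\cdot C_b).
\]
Put $\nu=K_S^2$. Setting $D=L$ gives $N\nu=2\sum k_b$, and taking traces gives $N(10-\nu)=\sum k_b\,E_b\cdot C_b$. So the weighted average of the numbers $E_b\cdot C_b$, computed on $S$, is $2(10-\nu)/\nu$. The Hodge Index Theorem gives $1\le E_b\cdot C_b\le(9+\nu)/2\nu$. These bounds force both $\nu\le6$ and $\nu\ge7$, a contradiction.

\textbf{Case 2:} $d=2$. Conic bundles have no base points. By \cite[Lemma 3.4]{BLRT}, possibly after contracting a $(-1)$-curve, the conics lie in $|L|$ with $L^2=2$ or in $|2L|$ with $L^2=1$. For $\Delta\in L^\perp\subset\mathrm{Pic}(S)$, equation \eqref{eq:square} reads
\begin{equation}\label{eq:frame}
-N\Delta^2=\sum_b k_b(\Delta\cdot E_b)^2 .
\end{equation}
Only fibers that consist of two $(-1)$-curves contribute. Hence at least $9-L^2$ different pairs of $(-1)$-curves occur, and each pair contains $y$. If $L^2=2$, we find seven $(-1)$-curves through $y$. Their sum has degree $7$ and square at least $35$, which contradicts the Hodge Index Theorem.

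So $L^2=1$. The point $y$ is not the base point of $|L|$, since no member of $|2L|$ through that point is integral. Let $D\in|L|$ pass through $y$. The members of $|2L|$ which contain $y$ but not $D$ all cut out the same divisor of degree $2$ on $D$. If it is supported at $y$, then both curves in each of eight pairs pass through $y$, and $(\dagger)$ holds.

Otherwise this divisor is $y+y'$ with $y'\ne y$. The pullback of $D$ to $\mathcal C$ is then $\Gamma+\Gamma'+V$, where $\Gamma,\Gamma'$ are disjoint contracted sections and $V$ is effective and vertical. We have $V\cdot L=N$, and each component of a fiber has positive degree. Hence
\[
-(\Gamma-\Gamma')^2=V\cdot(\Gamma+\Gamma')\le2N .
\]
A $(-1)$-curve meets $D$ once, so $(\Gamma-\Gamma')\cdot E_b=\pm1$ for each pair of $(-1)$-curves. Taking traces in \eqref{eq:frame} shows that $\sum k_b=4N$ over these pairs. Now \eqref{eq:square} gives $-(\Gamma-\Gamma')^2\ge4N$, a contradiction.
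\end{proof}

\begin{coro}\label{coro:fiber}
Assume that $S$ is not as in $(\dagger)$, and let $z\in S(\Omega)$ be any point. In a dominant component of $\Mor(\bP^1,S)$ of degree $d$, the maps with $f(0)=z$ form a family of dimension at most $d$. In particular only finitely many conics in dominant families pass through $z$.
\end{coro}

\begin{proof}
Otherwise their reparametrizations are dense in the component, and $z$ is a base point.
\end{proof}

\begin{exam}\label{exam:basepoint}
In characteristic $2$, the equation $w^2+txw=x^3+stx^2+s^4x+st^5$ defines a smooth del Pezzo surface in $\bP(1,1,2,3)$. It is $F$-split by Fedder's criterion. Put $s=1$, $x=\lambda^2t^2$ and $w=\lambda t+t^2u$. The equation becomes a plane conic in $t,u$. So we obtain a pencil of rational curves in $|-2K_S|$ with the base point $t=x=w=0$.
\end{exam}

\section{Smoothing unions of non-free curves}\label{sect:stars}

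\begin{defi}
A \emph{tooth} is a generic point $g$ of a dominant component of $\Mor(\bP^1,S)$ which has degree at least $3$ and is birational onto its image. It is \emph{based} at the generic point $x=g(\infty)$. A \emph{star} is a stable map obtained by attaching at least three teeth based at $x$ to a genus $0$ curve contracted to $x$.
\end{defi}

\begin{theo}\label{theo:star}
For each $e_0$ there is an integer $\ell$ with the following property. If a component of $\overline M_{0,0}(S)$ contains a star with at least $\ell$ teeth, all of degree at most $e_0$, then its general member is an immersion $\bP^1\to S$.
\end{theo}

\subsection{Prescribing a smoothing}\label{subsec:lift}

Let $g_j$ be teeth based at $x$, of degrees $e_j$ with sum $d$. Choose a transcendence basis $\tau_j=(\tau_{j1},\dots,\tau_{je_j})$ of $k(g_j)$ over $k(x)$ whose elements have the form $w(g_j(s))$, with $w\in k(S)$ and $s\in\bA^1(k)$. The value of $\tau_j$ isolates $g_j$ among the maps sending $\infty$ to $x$. On each tooth mark the points $s$ that occur, adding more if necessary so that there are at least two. Also mark one point $o$ on the contracted curve. If there are $n$ marks, we obtain a rational map
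\[
\Psi:\overline M_{0,n}(S)\dashrightarrow\overline M_{0,n}\times S\times\bA^d,\qquad (C,f)\mapsto(C,f(o),\tau(f)),
\]
which is defined near every marked star with these teeth.

\begin{lemm}\label{lemm:lift}
Let $R$ be a component of $\overline M_{0,0}(S)$ containing a star with teeth $g_j$, and let $R_n$ be its preimage in $\overline M_{0,n}(S)$. Then $R_n$ contains every marked star with these teeth, and $\Psi|_{R_n}$ is quasi-finite and universally open near each of them. The general member of $R$ has irreducible domain and is birational onto its image.
\end{lemm}

\begin{proof}
The marked domain of a star is stable. So a nearby point in the same fiber of $\Psi$ has the same domain and the same degree on each component, and it is determined by $x$ and $\tau$. Thus stars are isolated in their fibers. Every component of $R_n$ has dimension at least $d-1+n$, which is the dimension of the target. Hence a component through a star is dominant and generically has irreducible domain, and so $R_n$ is irreducible. A dominant quasi-finite map from a variety to a normal variety is universally open \cite[14.4.4]{EGA}.

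The marked stars with the given teeth form an irreducible family. Those lying in $R_n$ form a closed subset which is stable under generization, so all of them do. Finally, $R$ does not consist of covers of conics, since the image of a tooth has degree at least $3$.
\end{proof}

\subsection{Deformations of discs}

We work over $\Omega$. Let $Y_0$ be a normal projective surface with minimal resolution $Y$. Let $g:\bP^1\to Y_0$ be birational onto its image, with $y=g(\infty)$ a smooth point. We also write $g$ for its lift to $Y$. Fix rational functions $z=(z_1,z_2)$ which are local coordinates at $y$. Fix functions $\tau=(\tau_1,\dots,\tau_e)$ of the form $f\mapsto w(f(s))-w(g(s))$, with $s\in\bA^1$, which isolate $g$ among the maps sending $\infty$ to $y$.

A \emph{disc} over an Artin local ring $A$ is a deformation $f:\bA^1_A\to Y_0$ of $g|_{\bA^1}$. Expanding in $A((s^{-1}))$, we write
\[
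z\circ f=\sum_n a_ns^n,\qquad a_n\in A^2 .
\]
A disc over a finite extension $\cO$ of $\Omega[[\lambda]]$ is a compatible system of discs over the rings $\cO/\lambda^r$. It has \emph{leading term} $(\xi,\eta)$ if
\[
a_n=\lambda^{n+1}(\xi_n+o(1))\quad\text{for all }n\ge0,\qquad \tau=\lambda(\eta+o(1)).
\]
Here $\xi_n\in\Omega^2$, $\eta\in\Omega^e$, and $o(1)$ stands for terms in the maximal ideal of $\cO$.

\begin{lemm}\label{lemm:disc}
In each of the following cases there are an integer $N$ and a nonzero polynomial $\Phi(\xi_0,\dots,\xi_N,\eta)$ with the stated property.
\begin{enumerate}
\item If $-K_Y\cdot g<e$, then $\Phi$ vanishes at every leading term of a disc.
\item If $Y_0$ is smooth and $-K_Y\cdot g=e$, then $\Phi$ vanishes at every leading term of a disc satisfying $df(s)=0$ for some $s\in\cO$.
\end{enumerate}
\end{lemm}

\begin{proof}
The functor of discs with $a_n=0$ for $n>N$ preserves fiber products and has a finite-dimensional tangent space. So it is pro-represented by a complete Noetherian local ring $A_N$. Since $z$ is \'etale at $y$, a disc with $a_n=0$ for all $n\ge0$ extends to a deformation of $g$ sending $\infty$ to $y$. Hence $A_N$ is finite over
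\[
P_N=\Omega[[a_0,\dots,a_N,\tau]],\qquad \dim P_N=e+2N+2 .
\]

\textbf{Step 1:} we show that $\dim A_N\le-K_Y\cdot g+2N+2$ for large $N$. When $Y_0$ is smooth this follows from the tangent space $H^0(g^*T_Y(N\infty))$. In general we argue as follows.

Let $A$ be the quotient of $A_N$ by a minimal prime, and let $\Lambda$ be its fraction field. Since $\Omega$ is perfect, $[\Lambda:\Lambda^p]=p^{\dim A}$, so the derivations of $A$ form a module of rank $\dim A$. The universal disc is a morphism $f:\Spec A\langle s\rangle\to Y_0$, where $A\langle s\rangle$ is the ring of restricted power series. Choose a hypersurface section $H$ of $Y_0$ which avoids $y$ and outside of which $z$ is regular and \'etale. By Weierstrass preparation $f^{-1}H$ is defined by a monic polynomial $Q\in A[s]$ of degree $H\cdot g$. For some $r$, the entries of $Q^r\cdot(z\circ f)$ lie in $A\langle s\rangle$. They are polynomials because $a_n=0$ for $n>N$. So $z\circ f\in\Lambda(s)^2$, with poles only at $\infty$ and the zeros of $Q$.

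For each zero $q\in\bA^1_\Lambda$ of $Q$, the disc induces a map $\Spec\widehat{\cO}_q\to Y_0$. It lifts to a map $f_q$ with target $Y$. Define a rank two bundle $\mathcal E$ on $\bP^1_\Lambda$ with generic fiber $\Lambda(s)^2$ by taking the lattice $dz(f_q^*T_Y)$ at each $q$ and the standard lattice elsewhere. A derivation $\partial$ of $A$ extends to $\widehat{\cO}_q$ with $\partial s=0$, and so
\[
\partial(z\circ f)\in H^0(\bP^1_\Lambda,\mathcal E(N\infty)).
\]
If this section vanishes, then the first order deformation of $f$ defined by $\partial$ is trivial because $z$ is generically \'etale. In that case $\partial=0$ by universality. Thus $\dim A\le h^0(\mathcal E(N\infty))$.

The vector fields $\partial/\partial z_i$ on $Y$ have poles bounded by $cH$ for some $c$. So $\mathcal E$ contains $\cO_{\bP^1}(-cH\cdot g)^{\oplus2}$, and $h^0(\mathcal E(N\infty))=\deg\mathcal E+2N+2$ for $N\ge cH\cdot g$. Taking $K_Y=\mathrm{div}(dz_1\wedge dz_2)$, we have $\deg\mathcal E=-\sum_q\deg f_q^*K_Y$.

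To estimate this sum, base change to the completion of a discrete valuation ring of $\Lambda$ dominating $A$. Blow up points of the special fiber until the disc maps to $Y$. The pullback of $K_Y$ has support proper over the base, so it has the same degree on both fibers. This degree is $K_Y\cdot g+K_Y\cdot Z$, where $Z$ is effective and exceptional over $Y_0$. Since the resolution is minimal, $K_Y\cdot Z\ge0$. Hence $\deg\mathcal E\le-K_Y\cdot g$, which proves the claim.

\textbf{Step 2:} in case (1) put $G_N=A_N$. In case (2) it suffices to treat the points $s$ which specialize to a given zero $s_0$ of $dg$. There we put $G_N=A_N[[s-s_0]]/(df)$, using local coordinates at $g(s_0)$. This ring is finite over $A_N$. For large $N$ the two components of $df$ have independent linear parts, so $G_N$ has embedding dimension $e+2N+1$.

In both cases we can fix $N_0$ such that $\dim G_{N_0}<\dim P_{N_0}$. Choose a nonzero element $\Theta_0$ of the zeroth Fitting ideal of the $P_{N_0}$-module $G_{N_0}$. Give $a_n$ weight $n+1$ and $\tau_i$ weight $1$. Take $N\ge N_0$ such that $\Theta_0$ has a monomial of weight at most $N$. Since $G_N\otimes_{P_N}P_{N_0}=G_{N_0}$, we can lift $\Theta_0$ to an element $\Theta$ of the Fitting ideal of $G_N$. Then $\Theta$ maps to zero in $G_N$. Let $\Phi$ be its part of least weight $w$, so that $w\le N$.

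A disc as in the statement, reduced modulo $\lambda^{N+1}$, defines a homomorphism $G_N\to\cO/\lambda^{N+1}$. The image of $\Theta$ is $\lambda^w(\Phi(\xi,\eta)+o(1))$. Therefore $\Phi(\xi,\eta)=0$.
\end{proof}

\subsection{Teeth with distinct directions}

Let $Y_0\to S$ be a finite cover by a normal surface, with minimal resolution $Y$. We say that a component $R$ \emph{lifts} to $Y_0$ if its generic member does. A family of nodal curves over a discrete valuation ring with smooth generic fiber has normal total space. So a lift of its generic fiber extends over the whole family. In particular, if $R$ lifts then all its members lift.

\begin{prop}\label{prop:directions}
Given $Y_0$ and $e_1$, there is an integer $r$ with the following property. Let $R$ be a component which lifts to $Y_0$ and contains a star with teeth of degree at most $e_1$. Assume that in each lift of the star, at least $r$ teeth have pairwise distinct tangent directions at $\infty$. Then:
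\begin{enumerate}
\item some lift $g$ of a tooth satisfies $(K_Y+L)\cdot g\le0$;
\item if $Y_0=S$, the general member of $R$ is an immersion.
\end{enumerate}
\end{prop}

\begin{proof}
A lifted tooth is based at a generic point $y$ of $Y_0$ and is an immersion at $\infty$. As local coordinates $z$ we use translates of a fixed separating transcendence basis of $k(Y)$. Up to conjugation over $k$ there are finitely many lifted teeth of degree at most $e_1$. So a single integer $N$ in Lemma~\ref{lemm:disc} serves for all of them. Set $r=2N+4$.

Choose distinct $b_j\in\Omega$, general relative to the teeth, and choose $\mu_j\in\Omega^\times$ and $\eta_j\in\Omega^{e_j}$. Consider the nodal curve over $\Omega[[\lambda]]$ whose generic fiber is the $t$-line and whose special fiber has components with coordinates
\[
t\qquad\text{and}\qquad s_j=\frac{t-b_j}{\lambda\mu_j}.
\]
Put $o$ at $t=\infty$. By Lemma~\ref{lemm:lift}, over a finite extension $\cO$ there is a smoothing $f$ in $R$ of the star with this domain such that $f(o)=x$ and $\tau_j(f)=\tau_j(g_j)+\lambda\eta_j$. Lift it to $Y_0$, extending $\cO$ if necessary.

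The pair of rational functions $z\circ f$ vanishes at $\infty$. It is bounded by $1$ on the region where $|s_j|>1$ for all $j$. Its Mittag-Leffler decomposition \cite[Proposition 2.2.6]{FvdP} therefore has the form
\begin{equation}\label{eq:ML}
z\circ f=\sum_j\sum_{n\ge1}c_{jn}\left(\frac{\lambda\mu_j}{t-b_j}\right)^n,\qquad c_{jn}\in\cO^2 .
\end{equation}
The reduction $v_j$ of $c_{j1}$ is the tangent vector at $\infty$ of the $j$th lifted tooth. Expanding \eqref{eq:ML} in $s_i$, we find that the disc around the $i$th tooth has leading term $(\xi,\eta_i)$, where
\begin{equation}\label{eq:xi}
\xi_n=(-\mu_i)^n\sum_{j\ne i}\frac{\mu_jv_j}{(b_i-b_j)^{n+1}} .
\end{equation}

A hyperplane in $\Omega^2\otimes\Omega^{N+1}$ contains $v\otimes\Omega^{N+1}$ for at most one direction $v$. At least $2N+3$ directions occur among the $v_j$ with $j\ne i$. Choosing the $b_j$ one at a time, we see that the vectors $v_j\otimes((b_i-b_j)^{-n-1})_{0\le n\le N}$ span this space for general $b_j$. So by \eqref{eq:xi} the map $(\mu,\eta)\mapsto(\xi_0,\dots,\xi_N,\eta_i)$ is dominant. There are finitely many teeth and finitely many lifts of the star. Thus for general $(\mu,\eta)$ none of the polynomials of Lemma~\ref{lemm:disc} vanishes at the corresponding leading term. This proves (1).

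Now let $Y_0=S$. By Lemma~\ref{lemm:disc}.(2), $df$ has no zero with $|s_i|\le1$. Where $|\lambda|<|t-b_i|<1$, the term $-c_{i1}\lambda\mu_i/(t-b_i)^2$ strictly dominates the other terms in the derivative of \eqref{eq:ML}. On the rest of $\bP^1$, the function $\lambda^{-1}z\circ f$ reduces to $\sum\mu_jv_j/(t-b_j)$. The vanishing of its derivative at a given point, including $\infty$, imposes two independent linear conditions on $\mu$. So for general $\mu$ this derivative vanishes nowhere. Hence the generic fiber of $f$ is an immersion, which proves (2).
\end{proof}

\subsection{Proof of Theorem~\ref{theo:star}}

A \emph{merge of size $n$} is a component of $\overline M_{0,0}(S)$ containing a star with $n$ teeth of degree at most $e_0$. Call a finite normal cover $Y_0\to S$ \emph{admissible} if merges of arbitrarily large size lift to it. We may assume that $S$ is admissible, since otherwise there is nothing to prove.

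Some tooth lifts to each admissible cover. Its image moves in a family of dimension at least two, so its class $\gamma$ on $Y$ is nef with $\gamma^2\ge1$. The Hodge Index Theorem then gives $\deg(Y_0/S)\le e_0^2$. Choose an admissible cover $Y_0$ of maximal degree.

The tangent directions of a dominant irreducible family of curves on $Y$ are dense either in $\bP(T_Y)$ or in a surface. In the second case we call that surface the \emph{web} of the family.

\textbf{Step 1:} there is an $n_0\ge3$ such that no lift to $Y_0$ of a merge of size $n_0$ has a web.

Suppose not. If a lifted merge has a web, then by specialization it is also the web of a lifted tooth. So only finitely many webs occur, and one of them, $\Sigma$, occurs for merges of arbitrarily large size. These merges lift to the normalization of $Y_0$ in $k(\Sigma)$. By maximality $k(\Sigma)=k(Y)$, so $\Sigma$ is spanned by a derivation $\theta$ of $k(Y)$.

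The generic curve of such a merge gives an embedding $k(Y)\subset\Omega(t)$ under which $\theta$ is the restriction of a multiple of $d/dt$. The same is then true of $\theta^p$, so $\theta^p\in k(Y)\theta$. By Jacobson's correspondence $\ker\theta$ has index $p$ in $k(Y)$. Its elements are $p$th powers in $\Omega(t)$. Hence all these merges lift to the degree $p$ cover of $Y_0$ with function field $(\ker\theta)^{1/p}$. This contradicts maximality.

\textbf{Step 2:} take $r$ from Proposition~\ref{prop:directions} with $e_1=n_0e_0$. Let $R$ be any merge of size at least $rn_0$ which lifts to $Y_0$.

By Lemma~\ref{lemm:lift} we can change the contracted curve of the star. Let it consist of a central component and $r$ further components, each of which carries $n_0$ teeth. The other teeth and the point $o$ stay on the central component. Now use the universal openness of $\Psi$ to smooth each of the $r$ groups. We keep $f(o)=x$, and we give independent generic values to the moduli and to the functions $\tau$ of these groups.

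We obtain a stable map in $R$ in which the groups have become irreducible curves $g'_1,\dots,g'_r$ through $x$. Each $g'_i$ has transcendence degree $\deg g'_i$ over $k(x)$, and they are independent over $k(x)$. By Theorem~\ref{theo:blrt}, $g'_i$ is generic in its component. That component is a merge of size $n_0$, so $g'_i$ is a tooth. By Step 1, the direction at $\infty$ of any lift of $g'_i$ is transcendental over $k(x)$. By independence, these directions are pairwise distinct in every lift of the new star.

So Proposition~\ref{prop:directions} applies to $R$. Part (1) and Lemma~\ref{lemm:crepant} show that $Y_0=S$. Part (2) then proves the theorem with $\ell=rn_0$. \qed

\section{Sections through many general points}\label{sect:sections}

We return to a del Pezzo fibration $\pi:\cX\to B$ whose generic fiber $S$ is not as in $(\dagger)$. The letters $C$ and $\epsilon$ denote positive constants which depend only on $\pi$ and the $F_i$. They may change from line to line.

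\subsection{Set-up}

Start from the closure of $S$ in a pluri-anticanonical embedding over $B$, and blow up a suitable ideal supported in fibers. We obtain a projective model $\cX'$ which dominates $\cX$, on which $-K_S$ extends to an ample $\mathbb Q$-divisor $L$ and $T_S$ extends to a vector bundle $\cT$.

For a stable map $Z\to\cX'$, let $\mu(Z)$ be the sum, over the components of $Z$, of the least degree of a line bundle quotient of $\cT$. It has the following properties.
\begin{itemize}
\item Each component $Z_i$ contributes at least $-C\,L\cdot Z_i$, because $\cT$ twisted by a multiple of $L$ is globally generated.
\item The number $\mu$ does not increase under specialization. Indeed, a quotient defines a section of $\bP(\cT)$ over the curve. Its limit consists of one section over each component and some curves in fibers, and $\cO(1)$ is positive on the latter.
\item For a section $\sigma$ we have $|L\cdot\sigma-h(\sigma)|\le C$, and $\mu(\sigma)$ is within $C$ of the least degree of a line bundle quotient of $N_\sigma$. This is the usual comparison of heights on two models of $S$ and of $\bP(T_S)$.
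\end{itemize}
Call $Z$ \emph{sectional} if it consists of a section with trees of rational curves in fibers attached.

\begin{prop}\label{prop:chain}
Let $Z$ be a sectional stable map over $\Omega$ passing through $m$ independent generic points of $\cX'$. Then $c:=L\cdot Z-2m+2$ is non-negative, and
\[
\mu(Z)\ge\epsilon m-C(c+1).
\]
\end{prop}

\begin{proof}
Mark the points $x_1,\dots,x_m$ on $Z$. Their images give a generic point of the Fulton--MacPherson space of pointed configurations on $B$. We can specialize it to the generic point of any boundary stratum through a sequence of boundary divisors. At each step we extend the discrete valuation so that the $x_j$ remain independent generic points of their fibers, and then take the stable limit of $Z$. We only use strata in which all marks collide at one generic point $b\in B$. We write $S$ also for the geometric fiber over $b$.

First place all the marks on one rational component. If $n$ of the $x_j$ are the values of this component at the corresponding positions, it has degree at least $2n-2$ by Theorem~\ref{theo:blrt}. Each other $x_j$ lies on its own tree of degree at least $2$. Hence $c\ge0$.

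\textbf{Step 1: two degenerations.} Take $\ell\ge3$ from Theorem~\ref{theo:star} with $e_0=8$. After discarding boundedly many points we may assume that $m=3\ell r$. First specialize to the stratum where a chain of $r$ rational curves, each with $3\ell$ marks, is attached to $B$. Call these curves \emph{blocks}, and call the limit $Z_1$. Then specialize each block to a chain of $\ell$ \emph{links}, each with three marks. Call this limit $Z_2$. We add an auxiliary mark at the far end of the chain, so that every link has two endpoints $0$ and $\infty$.

\textbf{Step 2: a parameter count on $Z_2$.} We work over the algebraic closure of the function field of the second stratum. Let $f_i:\bP^1\to S$ be the restriction of $Z_2$ to the $i$th link, and let $e_i$ be its degree. Put $z_i=f_i(\infty)$ and $z_i'=f_i(0)$, and let $z_0$ be the point of the section over $b$.

Let $a_i$ be the degree of the part of $Z_2$ lying between links $i-1$ and $i$, including all its branches. Let $d_i$ be the sum of $a_i$, $e_i$ and the degrees of the other trees hanging from link $i$. Set
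\[
t_i=\trdeg(x_1,\dots,x_{3i},z_i),\qquad\text{so that }6i\le t_i\le 6i+2 .
\]
We claim that $t_i-t_{i-1}\le d_i$.

Call a mark \emph{displaced} if $x_j$ is not the value of $f_i$ at its position. It then lies on a hanging tree of degree $n_j\ge2$. If $n_j=2$, the image of that tree is a moving conic. By Corollary~\ref{coro:fiber}, in all cases $x_j$ has transcendence degree at most $n_j-1$ over $f_i$. Similarly $\trdeg(z_i'/z_{i-1})\le a_i$, with equality only if $a_i\le1$. There are three possibilities.
\begin{itemize}
\item $f_i$ is constant. Then at least two marks are displaced, so $t_i-t_{i-1}<d_i$.
\item The image of $f_i$ is a curve defined over the ground field. Then all three marks are displaced. If $e_i\ge2$, we have $t_i-t_{i-1}\le7<d_i$. If $e_i=1$, then $f_i$ depends on three parameters and $t_i-t_{i-1}\le3+\sum(n_j-1)<d_i$.
\item The image of $f_i$ moves. By Corollary~\ref{coro:fiber} we have $\trdeg(f_i/z_i')\le e_i$, so $t_i-t_{i-1}\le d_i$.
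\end{itemize}
This proves the claim.

Call $i$ \emph{tight} if equality holds. In that case we are in the third possibility, no trees hang from link $i$, $a_i\le1$, $e_i\le8$, and $\trdeg(f_i/z_i')=e_i$. The last equality shows that $f_i$ is generic among its reparametrizations fixing $0$. So $z_i$ is a generic point of $S$ and lies on no line. Therefore $a_{i+1}=0$ whenever both $i$ and $i+1$ are tight.

Since $\sum(t_i-t_{i-1})\ge2m-2$, we have
\begin{equation}\label{eq:slack}
\Bigl(L\cdot Z-\sum d_i\Bigr)+\sum\bigl(d_i-(t_i-t_{i-1})\bigr)\le c .
\end{equation}
So at most $c$ indices fail to be tight. Call a block \emph{good} if it is neither first nor last, and its indices and the two adjacent indices are tight. At most $3c+2$ blocks are not good. By \eqref{eq:slack} and the bound $t_i-t_{i-1}\le8$, the components of $Z_2$ other than the links of good blocks have total degree at most $c+8\ell(3c+2)$.

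\textbf{Step 3: good blocks are immersed.} Fix a good block and renumber its links as $f_1,\dots,f_\ell$. They are glued directly to each other and to the adjacent links, and nothing else meets them. So the corresponding component $f$ of $Z_1$ specializes exactly to this chain, and it has degree $d=\sum e_i$.

By tightness, the marks and the two endpoints of the chain have transcendence degree at least $d+2$. The same then holds before specialization, over the function field of the first stratum. By Theorem~\ref{theo:blrt}, $f$ is generic in a dominant component. Let $R$ be the corresponding component of $\overline M_{0,0}(S)$. It contains the chain.

The same count shows that each $f_i$ is generic in its component, and that it is independent of the preceding links over its left endpoint. It passes through three independent generic points, so it does not cover a conic. Hence $f_i$ is a tooth of degree at most $8$.

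Now we slide the chain to a star. Reparametrize $f_i$ generically to a map $g_i$ whose left endpoint is $\infty$. Its right endpoint is then a generic point $u_i$. Choose transcendence bases $\tau_i$ as in Section~\ref{subsec:lift}, and put $x=g_1(\infty)$. The chain is algebraic over $k(x,\tau_i,u_i)$, where $x$, the $\tau_i$ and the $u_i$ are independent. Choose a valuation which is trivial on $k(x,\tau_1,\dots,\tau_\ell)$ and sends every $u_i$ to $\infty$. By induction on $i$, the point $g_i(\infty)=g_{i-1}(u_{i-1})$ specializes to $x$, so the valuation is trivial on $k(g_i)$. Thus every $g_i$ specializes to a tooth based at $x$, and the limit of the chain is a star with $\ell$ teeth.

By Theorem~\ref{theo:star}, $f$ is an immersion. So $f^*T_S$ is an extension of $\cO(d-2)$ by $\cO(2)$, and each good block contributes at least $1$ to $\mu(Z_1)$. We conclude that
\[
\mu(Z)\ge\mu(Z_1)\ge r-(3c+2)-C(c+1).\qedhere
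\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{theo:quant}]
Let $\sigma$ be a generic point of $M$. Choose independent generic points $b_1,b_2,\dots$ of $B$ and put $x_j=\sigma(b_j)$. The transcendence degree of $x_j$ over $x_1,\dots,x_{j-1}$ and all the $b_i$ is non-increasing in $j$. Say that it equals $2$ for $m$ values of $j$ and equals $1$ for $D$ values. Then
\begin{equation}\label{eq:dim}
2m+D=\dim M\ge h-c .
\end{equation}
If $D\le2c+C$, then Proposition~\ref{prop:chain} gives $\mu(\sigma)\ge\epsilon h-C(c+1)$ and we are done. In particular we may assume that $D\ge2$.

Let $k'$ be the algebraic closure of $k(x_1,\dots,x_m)$. Over $k'$, the locus of $\sigma$ has dimension $D$ and sweeps out a surface. Its generic fiber $F$ is a curve on $S_{k'(B)}$, of some degree $e$. A one-parameter subfamily of sections gives a nonconstant map from a smooth projective curve to the normalization of $F$. This map is flat, so the normalization is smooth and geometrically integral.

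Over $k'$, let $b_{m+1},\dots,b_{m+D}$ collide at a generic point $b$, as in the first part of the proof of Proposition~\ref{prop:chain}. Keep their images independent and generic on $F_b$. Suppose that the new rational component has degree $n$ over $F_b$. It then takes at most $2n+1$ of the $D$ prescribed values, and each other value requires a further component mapping onto $F_b$. So $F_b$ is rational, and the part of the limit over $b$ has degree at least $e(D-1)/2$. Since $F$ has infinitely many rational points, its normalization is $\bP^1$.

Let $Z'$ be the rest of the limit. It is sectional and passes through $x_1,\dots,x_m$. By Proposition~\ref{prop:chain},
\begin{equation}\label{eq:height}
2m-2\le L\cdot Z'\le h+C-e(D-1)/2 .
\end{equation}
If $e\ge3$, then \eqref{eq:dim} and \eqref{eq:height} give $D\le2c+C$, a case already treated. If $F$ is a line or a singular conic, spreading out gives the first alternative of the theorem.

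It remains to treat a smooth conic $F$. Its class is Galois invariant, so it is the restriction of one of the $F_i$. The bundle $T_S$ is nef on $F_b$, so $\mu(\sigma)\ge\mu(Z')$. By \eqref{eq:dim} and \eqref{eq:height} we have $L\cdot Z'\le2m+c+C$. Proposition~\ref{prop:chain} now gives $\mu(\sigma)\ge\epsilon m-C(c+1)$. Finally $F_i\cdot F_b=0$, and so
\[
\delta(\sigma)\le F_i\cdot\sigma=F_i\cdot Z'\le C\,L\cdot Z'\le C(m+c+1).
\]
The last two inequalities give the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Apply Theorem~\ref{theo:quant} with $c=2g(B)$. For large depth, its second alternative implies (1). In its first alternative we obtain (2) if $M$ is not dominant. If $M$ is dominant, the curve is a singular conic because there are finitely many lines. Its normalization, pointed by $\sigma$, is a rational point of $M_{0,1}(S)$ lying over $\sigma$. This gives (3).
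\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:gmc}]
Lines and conics have Fujita invariants $2$ and $1$, so the components in Theorem~\ref{theo:main}.(2) are exceptional. In case (3), the lifted sections are dense in a geometrically integral surface over $K$. Let $Y\to S$ be a regular projective model of it on which the $\bP^1$-fibration over the family of conics is a morphism. It has a regular projective model over $B$ by \cite{CP}.

The divisor $K_Y-K_S$ has degree zero on the fibers of this fibration, so $a(Y,-K_S)\ge1$. Let $Y'$ be the minimal resolution of the normalization of $Y_{\overline K}$. The pullback of $K_Y$ exceeds $K_{Y'}$ by an effective divisor. By Theorem~\ref{theo:blrt} we therefore have $a(Y,-K_S)=1$.

Singular conics have positive self-intersection, and by Proposition~\ref{prop:base} their families have no base points. So a general point of $S$ lies on at least two conics of the family, and $Y'\to S_{\overline K}$ is not birational. If the Zariski decomposition of $K_{Y'}-K_S$ had no positive part, this divisor would be orthogonal to a big and nef class, contrary to Lemma~\ref{lemm:crepant}. So its positive part is pulled back from an ample $\mathbb Q$-divisor on the base curve. Hence $\kappa(K_Y-K_S)=1$, and $Y\to S$ is exceptional.

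Finally, fix the class of a section and add a large multiple of $-K_S$, viewed as a curve class on the generic fiber. Every class obtained from the result by adding a nef vertical class has depth at least $\delta_0$. This is the range of classes in the conjecture.
\end{proof}

\end{document}
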